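\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,titlesec}
\usepackage[margin=2.5cm]{geometry}

\titleformat{\section}{\normalfont\bfseries}{\thesection.}{1em}{}

\let\P\relax
\DeclareMathOperator{\P}{P}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\I}{I}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}

\newtheorem*{theorem}{Main theorem}
\newtheorem*{corollary}{Corollary}

\title{Chernoff's sequential test for a fractional Brownian motion\\
with an arbitrary Hurst parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sequential testing of the sign of a normally distributed drift
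observed in fractional Brownian noise. Muravlev and Zhitlukhin reduced this
problem to optimal stopping of a standard Brownian motion and described the
stopping boundary on the time interval where the running cost increases. We
solve the problem on the whole time range, for every Hurst parameter $H$. The
boundary is bounded and real-analytic, and up to null sets it is the only
non-negative measurable solution of their integral equation. It decreases if
$H\ge\frac12$ and has exactly one turning point if $H<\frac12$. Near the
initial time it obeys a square-root law, whose coefficient is the largest
zero of a parabolic cylinder function.

\smallskip
\textit{Keywords:} Chernoff's test, fractional Brownian motion, optimal
stopping, non-monotone boundary, hodograph transformation.

\smallskip
\textit{AMS Subject Classification:} 62L10, 62L15, 60G40, 35R35.
\end{abstract}

\section{Introduction}
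An observer follows a fractional Brownian motion (fBm) with an unknown linear
drift and has to tell whether the drift is positive. The drift coefficient
has a normal prior distribution. Each unit of observation time has a fixed
price, and a wrong answer costs the absolute value of the coefficient. The
aim of this paper is to give a complete description of the test with the
smallest expected cost, for every Hurst parameter $H\in(0,1)$.

For a standard Brownian motion the problem was posed by Chernoff \cite{C1}.
Asymptotics of its solution were obtained in \cite{C2,C3}, and the exact
solution in \cite{ZM}. The work closest to ours is that of Muravlev and
Zhitlukhin \cite{MZ}, who treated fBm. They transformed the problem into
optimal stopping of a standard Brownian motion on the time interval $[0,1)$.
They then proved that on a subinterval $(t_0,1]$ the stopping boundary $A(t)$
is continuous, non-increasing, and is the only continuous non-negative
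solution of an integral equation. For $H<\frac12$ one has $t_0>0$, so their
theorem does not cover the period in which the test begins. For that period
they observed numerically a boundary which is smooth but not monotone, and
left the proof as an open problem. For $H>\frac12$ they left open whether
$A(0)$ is finite, that is, whether a sufficiently large prior mean makes
observation unnecessary.

We answer both questions. The boundary is finite and continuous on $[0,1]$
and real-analytic on $(0,1)$. The integral equation holds on the whole
interval and determines $A$ among all non-negative Borel functions, with no
assumption of continuity or growth. We also find the shape of $A$ and its
asymptotics at both ends.

The main tool is a change of variables: the slope of the value function is
taken as the new space coordinate. The free boundary then disappears, and
what remains is a Dirichlet problem for a quasilinear parabolic equation in a
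rectangle. Such hodograph transformations are classical in the theory of free
boundaries \cite{KN}; see \cite{CCS,HJ} for recent uses in stochastic
problems, and \cite{Fr} for analyticity in the Stefan problem.

Several general results on non-monotone stopping boundaries are now
available. Ekstr\"om and Janson \cite{EJ} characterized such a boundary by an
integral equation in the inverse first-passage problem. De Angelis and
Stabile \cite{DS} gave conditions for Lipschitz continuity, and De Angelis
and Lamberton \cite{DL} showed how to pass from it to $C^1$ regularity.
Campbell and Engelund \cite{CE} obtained $C^1$ boundaries and integral
equations for a class of sequential decision problems with non-monotone
running costs. They assume a smooth terminal loss and a running cost with
bounded logarithmic derivative; both assumptions fail here. The uniqueness
theorems known to us follow Peskir's method \cite{P05} and require some
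regularity of the competing solution. Finally, judging by its title, the
short note \cite{M20} may overlap with our asymptotic formulas; its text was
not available to us.

Section~\ref{setup} states the testing problem, and Section~\ref{reduction}
recalls its reduction to optimal stopping. The theorem is formulated and
discussed in Section~\ref{main} and proved in Section~\ref{proofs}. The
appendix lists the standard facts about parabolic equations that we use, and
contains computations with parabolic cylinder functions.

\section{Decision rules and their risk}
\label{setup}
Let $B^H$ be a fBm with Hurst parameter $H\in(0,1)$, i.e.\ a continuous
centered Gaussian process with $B^H_0=0$ and $\E(B_t^H-B_s^H)^2=|t-s|^{2H}$.
Let $\theta$ be independent of $B^H$ and normal with mean $\mu$ and variance
$\sigma^2>0$. The parameters $H,\mu,\sigma$ are known, and the observed
process is
\[
Z_t=\theta t+B_t^H,\qquad t\ge0.
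\]
A decision rule $(\tau,d)$ consists of a stopping time $\tau$ of the
filtration $\F^Z_t$ and an $\F^Z_\tau$-measurable decision $d=\pm1$. With the
convention $\sgn0=-1$, its risk is
\[
R(\tau,d)=\E\bigl(\tau+|\theta|\I(d\ne\sgn\theta)\bigr).
\]
A rule is optimal if it minimizes the risk.

\section{The associated optimal stopping problem}
\label{reduction}
We use the following reduction, proved in Section~3 of \cite{MZ}. Put
\[
\gamma=\frac1{2-2H},\qquad
\ell_H=\frac{2H\,\Gamma(3-2H)\Gamma(\frac12+H)}{\Gamma(\frac32-H)},\qquad
M=\frac2\sigma\Bigl(\frac{\ell_H}{\sigma^2}\Bigr)^\gamma
\]
(in the notation of \cite{MZ}, $\ell_H=(2-2H)/L_H^2$). Let
$m_t=\E(\theta\mid\F_t^Z)$, and introduce the clock
\[
r(t)=\frac{\sigma^2t^{2-2H}}{\ell_H+\sigma^2t^{2-2H}}\in[0,1).
\]
Then $W_{r(t)}=(m_t-\mu)/\sigma$ defines a standard Brownian motion on
$[0,1)$ with $\F^W_{r(t)}=\F^Z_t$. For a finite stopping time $\tau$ the best
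decision is $d=\sgn m_\tau$, and with $\rho=r(\tau)$ its risk equals
\[
\frac12\E|\theta|-\frac\sigma2\E\Bigl(\Bigl|\frac\mu\sigma+W_\rho\Bigr|
-f(\rho)\Bigr),\qquad f(r)=M\Bigl(\frac r{1-r}\Bigr)^\gamma .
\]

From now on $t$ denotes the new time, unless stated otherwise. We write
$X_s=x+W_s$ and
\[
c(t)=f'(t)=M\gamma\,t^{\gamma-1}(1-t)^{-\gamma-1}.
\]
The testing problem is the case $(t,x)=(0,\mu/\sigma)$ of the problem
\begin{equation}
U(t,x)=\sup_{\rho<1-t}\E\Bigl(|X_\rho|-\int_0^\rho c(t+s)\,ds\Bigr),
\qquad t\in[0,1),\ x\in\R,
\label{U}
\end{equation}
where $\rho$ runs through stopping times of $W$. We set $U(1,x)=|x|$. The
value function in \cite{MZ} is $V=-U$.

Note that $\gamma>\frac12$ and
\begin{equation}
\frac{c'(t)}{c(t)}=\frac{\gamma-1}t+\frac{\gamma+1}{1-t}.
\label{logc}
\end{equation}
Hence $c$ decreases on $(0,t_0)$ and increases on $(t_0,1)$, where
\[
t_0=\max\Bigl(0,\frac{1-\gamma}2\Bigr)=\max\Bigl(0,\frac{1-2H}{4(1-H)}\Bigr).
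\]

\section{The main result}
\label{main}
Let
\[
\nu=2\gamma-1=\frac H{1-H},
\]
and let $k=k(H)$ be the largest real zero of the parabolic cylinder function
$D_\nu$. This zero exists and has the sign of $H-\frac12$; see part (b) of
the appendix. For example, $k(\frac12)=0$, $k(\frac23)=1$ and
$k(\frac34)=\sqrt3$.

\begin{theorem}
Let $H\in(0,1)$ and $\sigma>0$.

1) There is a function $A$, continuous on $[0,1]$, real-analytic on $(0,1)$
and strictly positive on $[0,1)$, with $A(1)=0$, such that for all
$t\in[0,1)$ and $x\in\R$
\[
\rho^*=\inf\{s\ge0:|x+W_s|\ge A(t+s)\}
\]
is the a.s.\ unique optimal stopping time in \eqref{U}. It satisfies
\begin{equation}
A(t)<\frac1{2c(t\vee t_0)},\qquad t\in(0,1).
\label{bound}
\end{equation}

2) For every $t\in[0,1)$ the function $B=A$ satisfies
\begin{equation}
\E|B(t)+W_{1-t}|-B(t)=\int_t^1c(s)\P\bigl(|B(t)+W_{s-t}|\le B(s)\bigr)\,ds.
\label{inteq}
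\end{equation}
Conversely, if $T\in[0,1)$ and a Borel function $B\colon(T,1)\to[0,\infty)$
satisfies \eqref{inteq} for almost all $t\in(T,1)$, then $B=A$ almost
everywhere on $(T,1)$.

3) If $H\ge\frac12$, then $A'<0$ on $(0,1)$. If $H<\frac12$, then there is
$t_*\in(0,t_0)$ such that $A'>0$ on $(0,t_*)$ and $A'<0$ on $(t_*,1)$.

4) As $t\to0$,
\begin{equation}
2\sqrt t\,A'(t)\to-k,\qquad A(t)=A(0)-k\sqrt t+o(\sqrt t),
\label{at0}
\end{equation}
and as $t\to1$,
\begin{equation}
A(t)=\frac1{2c(t)}\Bigl(1-(1+o(1))\frac{c'(t)}{6c(t)^3}\Bigr).
\label{at1}
\end{equation}
\end{theorem}

Equation \eqref{inteq} is the one found in \cite{MZ}. By part 2, $A$ is its
only continuous non-negative solution. The exceptional null set cannot be
avoided in the Borel class: formula \eqref{repr} below shows that increasing
$A$ on a null set gives another solution.

For $t>2t_0$ the bound $A(t)\le(1-t)^\gamma/(2Mt^{\gamma-1})$ was proved in
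\cite{MZ}. Inequality \eqref{bound} improves it by the factor
$(1-t)/\gamma<1$. By \eqref{at1}, the new bound is asymptotically exact, with
relative error of order $(1-t)^{2\gamma+1}$. For $H=\frac12$, formula
\eqref{at1} gives the first two terms of the expansion of Breakwell and
Chernoff \cite{C2}.

The coefficient in \eqref{at0} does not depend on the prior distribution.
Zeros of $D_\nu$ are known to govern first passage over square-root
boundaries \cite{N} and the sharp constants in moment inequalities for
stopped Brownian motion \cite{D}. Here $k$ enters through a self-similar
solution which describes the value function near the point $(0,A(0))$.

Since $A(0)$ is finite, there is a critical prior mean beyond which one
should decide at once. The following corollary states the test in the
original time and gives the size of this critical value.

\begin{corollary}
The rule $\tau^*=\inf\{t\ge0:|m_t|\ge\sigma A(r(t))\}$, $d^*=\sgn m_{\tau^*}$
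is optimal, and $\tau^*=0$ if and only if $|\mu|\ge\sigma A(0)$. There is a
constant $K_H\in(0,\infty)$ such that
\[
\sigma A(0)\sim K_H\,\sigma^{2/H}\quad(\sigma\to0),\qquad
\sigma A(0)\sim\sigma\sqrt{\frac{4-2H}{1-H}\ln\sigma}\quad(\sigma\to\infty).
\]
\end{corollary}

\section{The proof of the theorem}
\label{proofs}
The argument has seven steps. We (i) solve a Dirichlet problem in a
rectangle; (ii) build from it the boundary and the value function for $t>0$;
(iii) analyze the limit $t\to0$; (iv) determine the sign of $A'$; (v) analyze
the limit $t\to1$; (vi) prove analyticity; (vii) prove uniqueness for the
integral equation. The corollary is proved at the end.

Subscripts $t,x,p$, etc.\ denote partial derivatives, and
\[
\LL w=w_t+\tfrac12w_{xx},\qquad \NN q=q_t+\tfrac12q^2q_{pp}.
\]
We call $w$ caloric if $\LL w=0$. The labels (P1)--(P4) refer to part (a) of
the appendix. The idea behind the construction is that $q=U_{xx}$, regarded
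as a function of $t$ and $p=U_x$, solves $\NN q=0$.

\medskip
(i) We construct a smooth function $q$ on $(0,1)\times[-1,1]$, even in $p$,
such that
\begin{equation}
\NN q=0,\qquad q(t,\pm1)=2c(t),\qquad q(t,p)\ge2c(t\vee t_0).
\label{q}
\end{equation}
Take $T_n\in(t_0,1)$ with $T_n\uparrow1$. Let $c_n$ be a smooth function on
$(0,\infty)$ which equals $c$ on $(0,T_n]$, is non-decreasing on
$[T_n,\infty)$ and is constant on $[1,\infty)$. By (P2) there is a smooth
solution $q_n$ of $\NN q_n=0$ with $q_n(t,\pm1)=2c_n(t)$, constant for
$t\ge1$. By (P1) it is even in $p$, and comparison with constants gives
$q_n(t,p)\ge2c(t\vee t_0)$ for $t\le T_n$.

For an upper bound fix $0<t_1<T<1$, and let $K=\max(1,2\max_{[t_1,T]}c)$. The
function $\bar q=K(2-p^2)/\sqrt{T-t}$ satisfies
\[
\NN\bar q=\frac{\bar q}{T-t}\Bigl(\frac12-K^2(2-p^2)\Bigr)\le0 .
\]
It is at least $2c(t)$ for $p=\pm1$, $t\in[t_1,T)$, and it tends to infinity
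uniformly as $t\uparrow T$. By (P1), $q_n\le\bar q$ on $[t_1,T)\times[-1,1]$
whenever $T_n\ge T$. Thus the $q_n$ lie locally between positive constants.
By (P3), a subsequence converges with all derivatives, uniformly on compact
subsets of $(0,1)\times[-1,1]$. The limit $q$ satisfies \eqref{q}.

On $[t,1)\times[-1,1]$ the function $q$ is at least $2c(t\vee t_0)$ and is
not constant. The second part of (P1) therefore gives
\begin{equation}
q(t,p)>2c(t\vee t_0)\quad\text{for }|p|<1,\qquad
q_p(t,1)<0\quad\text{for }t\ge t_0,\ t>0.
\label{strict}
\end{equation}

\medskip
(ii) For $t\in(0,1)$ define
\[
\xi(t,p)=\int_0^p\frac{dp'}{q(t,p')},\qquad A(t)=\xi(t,1).
\]
The function $A$ is smooth and positive, and \eqref{strict} implies
\eqref{bound}. In particular, $A$ is continuous at $t=1$ if we set $A(1)=0$.
Since $(1/q)_t=\frac12q_{pp}$ and $q_p(t,0)=0$, we have $\xi_t=\frac12q_p$.
Hence
\begin{equation}
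A'(t)=\tfrac12q_p(t,1).
\label{Aprime}
\end{equation}

Let $S(t,\cdot)\colon[-A(t),A(t)]\to[-1,1]$ be the inverse of $\xi(t,\cdot)$.
The function $S$ is odd in $x$ and smooth up to the curves $x=\pm A(t)$. With
$q$ and $q_p$ evaluated at $(t,S(t,x))$,
\[
S_x=q,\qquad S_{xx}=qq_p,\qquad S_t=-\xi_tS_x=-\tfrac12qq_p .
\]
So $S$ is caloric for $|x|<A(t)$. Extend it by $S=\sgn x$ for $|x|\ge A(t)$,
and put
\begin{equation}
\hat U(t,x)=A(t)-\int_x^{A(t)}S(t,y)\,dy
=|x|+\int_{|x|}^\infty(1-S(t,y))\,dy,\qquad \hat U(1,x)=|x|.
\label{Uhat}
\end{equation}
Then $\hat U_x=S$ and $0\le\hat U(t,x)-|x|\le A(t)$. Moreover,
$\hat U(t,x)>|x|$ exactly when $|x|<A(t)$. For such $x$,
\[
\hat U_t=-\int_x^{A(t)}S_t\,dy=\tfrac12\bigl(q(t,1)-S_x(t,x)\bigr)
=c(t)-\tfrac12\hat U_{xx},
\]
and this expression vanishes at $x=\pm A(t)$. Thus $\hat U$ is $C^1$ on
$(0,1)\times\R$, its derivative $\hat U_x$ is bounded and locally Lipschitz,
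and $\LL\hat U=c(t)\I(|x|<A(t))$ off the two curves.

A Brownian motion spends zero time on these curves, so It\^o's formula
extends to $\hat U$ by mollification. Let $t>0$ and let $\rho\le1-t$ be a
stopping time. Applying the formula up to time $\rho\wedge(T-t)$ and letting
$T\uparrow1$, we get
\begin{equation}
\hat U(t,x)=\E\Bigl(\hat U(t+\rho,X_\rho)
-\int_0^\rho c(t+s)\I(|X_s|<A(t+s))\,ds\Bigr).
\label{ito}
\end{equation}
Consequently, for $\rho<1-t$,
\begin{multline}
\hat U(t,x)-\E\Bigl(|X_\rho|-\int_0^\rho c(t+s)\,ds\Bigr)\\
=\E\bigl(\hat U(t+\rho,X_\rho)-|X_\rho|\bigr)
+\E\int_0^\rho c(t+s)\I(|X_s|\ge A(t+s))\,ds .
\label{gap}
\end{multline}
Both terms on the right are non-negative, and both vanish for $\rho=\rho^*$.
Also $\rho^*<1-t$ a.s., since $A(1)=0$ and $X_{1-t}\ne0$ a.s. Hence
$\hat U=U$ and $\rho^*$ is optimal.

If $\rho$ is any optimal stopping time, both terms vanish for it too. The
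first gives $\rho\ge\rho^*$. By the law of the iterated logarithm, $|X_s|$
exceeds $A(t+s)$ at times arbitrarily soon after $\rho^*$. So the second
gives $\rho\le\rho^*$.

\medskip
(iii) We first show that
\begin{equation}
0<\inf_{0<t\le1/4}q(t,0)\le\sup_{0<t\le1/4}q(t,0)<\infty.
\label{axis}
\end{equation}
For $t\le\frac12$ and $\epsilon\le\frac14$ we have
$f(t+\epsilon)-f(t)\le C\epsilon^{\gamma\wedge1}$. The choice $\rho=\epsilon$
in \eqref{U} gives
\[
A(t)\ge U(t,0)\ge\sqrt{2\epsilon/\pi}-C\epsilon^{\gamma\wedge1}.
\]
Since $\gamma>\frac12$, the right-hand side is a positive number $a$ for a
small fixed $\epsilon$. Thus in the rectangle $(0,\frac12]\times(-a,a)$ the
function $S$ is caloric and bounded, and $S_x$ is caloric and positive. The
interior gradient estimate bounds $q(t,0)=S_x(t,0)$ from above. The lower
bound follows from a general remark: a positive caloric function $w$ in
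$(0,\delta]\times[x-2\delta,x+2\delta]$ satisfies
\begin{equation}
w(t,y)\ge\P\Bigl(\max_{s\le\delta}|W_s|<\delta\Bigr)
\min_{|z-x|\le2\delta}w(\delta,z)>0,\qquad 0<t\le\delta,\ |y-x|\le\delta,
\label{positive}
\end{equation}
by optional stopping. This proves \eqref{axis}.

Put $Q(t,v)=q(t,1-v)$ for $v\in[0,1]$. This function solves the same equation
in the variables $(t,v)$. So do its rescalings
\[
Q^\epsilon(t,v)=\epsilon^{1-\nu}Q(\epsilon^2t,\epsilon^\nu v),\qquad\epsilon>0.
\]
Let $\Sigma=[0,\infty)^2\setminus\{(0,0)\}$. In part (c) of the appendix we
construct positive functions $G_\lambda$ on $\Sigma$, $\lambda>0$, with the
following properties.
\begin{itemize}
\item[(G1)] For $t>0$ the function $G_\lambda$ is smooth and solves the
equation. Moreover, $G_\lambda(t,0)=\lambda t^{\gamma-1}$ and
$\partial_vG_\lambda(t,0)=k/\sqrt t$.
\item[(G2)] Each $G_\lambda$ is invariant under the above rescaling.
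\item[(G3)] $G_\lambda(t,v)$ is continuous in $(\lambda,t,v)$ and strictly
increasing in $\lambda$. It tends to $0$ as $\lambda\to0$ and to $\infty$ as
$\lambda\to\infty$, uniformly on compact subsets of $\Sigma$.
\end{itemize}
We shall prove that $Q^\epsilon\to G_{\lambda_0}$ as $\epsilon\to0$, where
$\lambda_0=2M\gamma$.

We have $Q(t,0)=\lambda_0t^{\gamma-1}(1-t)^{-\gamma-1}$. Together with
\eqref{axis}, (G1) and (G3), this allows us to choose $\lambda_\pm>0$ such
that
\begin{equation}
G_{\lambda_-}\le Q\le G_{\lambda_+}
\label{sandwich}
\end{equation}
on the sides $v=0$, $v=1$ and $t=\frac14$ of $(0,\frac14]\times[0,1]$. By
(P1), these inequalities hold in the whole rectangle.

By (G2), the functions $Q^\epsilon$ obey the same bounds on expanding
rectangles. Their boundary values are
$\lambda_0t^{\gamma-1}(1-\epsilon^2t)^{-\gamma-1}$. Hence (P3) bounds all
their derivatives near each point of $\Sigma$, uniformly for small
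$\epsilon$. In particular, they extend smoothly to the points with $t=0$,
$v>0$, and for the same reason so do the $G_\lambda$. Every sequence
$\epsilon_n\to0$ thus has a subsequence along which $Q^{\epsilon_n}$
converges with all derivatives, locally uniformly in $\Sigma$. The limit
$Q^0$ is a positive smooth solution with $Q^0(t,0)=\lambda_0t^{\gamma-1}$.

Define
\[
\Lambda=\inf\{\lambda:Q\le G_\lambda\text{ in some neighborhood of }(0,0)\}
\in[\lambda_-,\lambda_+].
\]
Take $\lambda_n<\Lambda$ with $\lambda_n\to\Lambda$. There are points
$(t_n,v_n)\to(0,0)$ with $t_n>0$ at which $Q>G_{\lambda_n}$. Put
$\epsilon_n=\sqrt{t_n}+v_n^{1/\nu}$. Along a subsequence,
$Q^{\epsilon_n}\to Q^0$ and
\[
(t_n/\epsilon_n^2,\;v_n/\epsilon_n^\nu)\to(\bar t,\bar v),\qquad
\sqrt{\bar t}+\bar v^{1/\nu}=1 .
\]
By (G2) and (G3), $Q^0\le G_\Lambda$ in $\Sigma$, with equality at
$(\bar t,\bar v)$. If $\bar v=0$, this equality says that
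$\Lambda=\lambda_0$. If $\bar v>0$, then (P1) gives $Q^0=G_\Lambda$ for all
$t>\bar t$, and the values at $v=0$ show again that $\Lambda=\lambda_0$.

The same argument with the inequalities reversed shows that $\lambda_0$ is
the supremum of those $\lambda$ for which $Q\ge G_\lambda$ near $(0,0)$.
Therefore every limit $Q^0$ equals $G_{\lambda_0}$. By \eqref{Aprime} and
(G1),
\[
-2\epsilon A'(\epsilon^2)=\epsilon\,\partial_vQ(\epsilon^2,0)
=\partial_vQ^\epsilon(1,0)\to k .
\]
In particular, $A'$ is integrable at zero. So $A(0):=A(0+)$ exists and is
finite, $A(0)\ge a>0$, and \eqref{at0} holds.

It remains to extend step (ii) to $t=0$. Taking $\rho=1-t$ in \eqref{ito}
gives
\begin{equation}
\hat U(t,x)=\E|x+W_{1-t}|-\int_t^1c(s)\P\bigl(|x+W_{s-t}|\le A(s)\bigr)\,ds .
\label{repr}
\end{equation}
The right-hand side is continuous on $[0,1)\times\R$, because $c$ is
integrable at $0$ and $cA$ is bounded near $1$. We use it to define
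$\hat U(0,x)$. The strong Markov property then yields \eqref{ito} and
\eqref{gap} for $t=0$.

By continuity, $\hat U(0,x)=|x|$ for $|x|\ge A(0)$. For $|x|<A(0)$ we have
$\hat U(0,x)>|x|$, by \eqref{Uhat} and by \eqref{positive} applied to $1-S$.
Since $A(s)-A(0)=O(\sqrt s)$, the law of the iterated logarithm applies also
when $|x|=A(0)$. So the conclusions of step (ii) hold for $t=0$. Finally,
putting $x=A(t)$ in \eqref{repr} shows that $A$ solves \eqref{inteq} on
$[0,1)$.

\medskip
(iv) By \eqref{strict} and \eqref{Aprime}, $A'(t)<0$ for all $t\in(0,1)$ with
$t\ge t_0$. This proves part 3 for $H\ge\frac12$.

Let $H<\frac12$. Then $k<0$, so $A'>0$ near zero by \eqref{at0}. Hence $A'$
has a largest zero $t_*\in(0,t_0)$, and $A'<0$ on $(t_*,1)$. We have to show
that $A'>0$ on $(0,t_*)$.

Consider $v(t,x)=1-S(t,x)$ for $0\le x\le A(t)$. This function is caloric,
with
\begin{equation}
v(t,0)=1,\qquad v(t,A(t))=0,\qquad v_x(t,A(t))=-2c(t).
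\label{vbc}
\end{equation}
Set $\kappa=c'(t_*)/c(t_*)<0$. We claim that
\begin{equation}
v_t(t_*,x)\ge\kappa\,v(t_*,x),\qquad 0\le x\le A(t_*).
\label{claim}
\end{equation}
The proof uses a determinant of Karlin--McGregor type \cite{KM}. The number
$v(t,x)$ is the probability that $X_s$ reaches $0$ before it reaches
$A(t+s)$. As $A$ decreases on $[t_*,1]$, it follows that
$v(t+\eta,x)\le v(t,x)$ for $\eta>0$, $t\in[t_*,1-\eta)$ and
$0\le x\le A(t+\eta)$. For these $t$ and for $0\le x\le y\le A(t+\eta)$
define
\[
\Delta(t,x,y)=v(t+\eta,x)v(t,y)-v(t,x)v(t+\eta,y).
\]
This bounded function solves $\Delta_t+\frac12(\Delta_{xx}+\Delta_{yy})=0$.
It is non-negative on the three sides of the triangle: it equals $0$ for
$x=y$, it equals $v(t,y)-v(t+\eta,y)$ for $x=0$, and it equals
$v(t+\eta,x)v(t,y)$ for $y=A(t+\eta)$. The triangle shrinks to a point at
time $1-\eta$, so a planar Brownian motion a.s.\ leaves it earlier. Optional
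stopping gives $\Delta\ge0$.

Dividing by $\eta$ and letting $\eta\to0$, we see that
$v_t(t_*,x)/v(t_*,x)$ is non-increasing in $x\in[0,A(t_*))$. Differentiating
\eqref{vbc} and using $A'(t_*)=0$, we find $v_t=0$ and $v_{tx}=-2c'(t_*)$ at
the point $(t_*,A(t_*))$. By l'H\^opital's rule the ratio tends to $\kappa$
as $x\uparrow A(t_*)$. This proves \eqref{claim}.

Now let $u(t,x)=U(t,x)-x=\int_x^{A(t)}v(t,y)\,dy$ and
\[
Y=u_t-\kappa u=\int_x^{A(t)}(v_t-\kappa v)\,dy,\qquad
0<t\le t_*,\ 0\le x\le A(t).
\]
From \eqref{vbc} and \eqref{claim},
\[
Y(t_*,x)\ge0,\qquad Y(t,A(t))=0,\qquad Y_x(t,0)=\kappa<0,\qquad
Y_x(t,A(t))=-2c(t)A'(t).
\]
Since $\gamma<1$, the function \eqref{logc} is strictly increasing. Hence
$\LL Y=c'-\kappa c<0$ for $t<t_*$.

Consider the minimum of $Y$ over the part of its domain where $t\ge\epsilon$.
It is not attained at $x=0$, where $Y_x<0$. Nor is it attained at a point
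with $t<t_*$ and $0<x<A(t)$, since there we would have $\LL Y\ge0$. Therefore
$Y\ge0$, which implies $A'\ge0$ on $(0,t_*)$. If $A'(t)=0$ for some $t<t_*$,
then $Y=Y_x=Y_t=0$ at $(t,A(t))$, and so $Y_{xx}=2\LL Y<0$ there. This
contradicts $Y\ge0$ and completes the proof of part 3.

\medskip
(v) Let $\chi=c'/(2c^2)$, and for $\beta>0$ put
$q^\beta(t,p)=2c(t)+\beta\chi(t)(1-p^2)$. As $t\to1$ we have
$\chi=O((1-t)^\gamma)=o(c)$ and $\chi'=O((1-t)^{\gamma-1})=o(c')$. Hence,
uniformly in $p$,
\[
\NN q^\beta=2c'+\beta\chi'(1-p^2)-\beta\chi\,(q^\beta)^2
=2c'\,(1-\beta+o(1)).
\]
Fix $0<\beta_1<1<\beta_2$, and choose $T>t_0$ such that
$\NN q^{\beta_1}\ge0\ge\NN q^{\beta_2}$ for $t\ge T$. For small $\eta>0$ and
$t\in[T,1-\eta)$, (P1) gives
\[
q^{\beta_1}(t,p)\le q(t+\eta,p),\qquad q(t,p)\le q^{\beta_2}(t+\eta,p).
\]
Indeed, these inequalities hold for $p=\pm1$ because $c$ increases. They hold
for $t$ close to $1-\eta$ because the right-hand sides tend to infinity
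uniformly, while the left-hand sides stay bounded.

Letting $\eta\to0$, we get $q^{\beta_1}\le q\le q^{\beta_2}$ for $t\ge T$.
Thus $q=2c+(1+o(1))\chi(1-p^2)$ uniformly in $p$. Substituting this into
$A=\int_0^1dp/q$ gives \eqref{at1}.

\medskip
(vi) To prove analyticity we use Angenent's device of introducing a parameter
\cite{An}. Fix $0<s_1<T<1$ and let $\Pi=[0,s_1]\times[-1,1]$. For $\alpha$
close to $1$ and $(s,p)\in\Pi$ write
\[
q(T-\alpha s,p)=g^\alpha(s,p)+w^\alpha(s,p),\qquad
g^\alpha(s,p)=q(T,p)+2c(T-\alpha s)-2c(T).
\]
The function $w^\alpha$ vanishes for $s=0$ and for $p=\pm1$. So it belongs to
the space $\mathcal E$ from (P4), and it depends continuously on $\alpha$ in
that space. It is a zero of the map
\[
\Phi(\alpha,w)=(g^\alpha+w)_s-\frac\alpha2(g^\alpha+w)^2(g^\alpha+w)_{pp}
\in L^2(\Pi),\qquad w\in\mathcal E .
\]
This map is real-analytic. Indeed, $\mathcal E$ embeds in $C(\Pi)$, and
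$\alpha\mapsto g^\alpha\in C^2(\Pi)$ is analytic because $c$ is analytic on
$(0,1)$. The derivative of $\Phi$ in $w$ at $(1,w^1)$ is
\[
w\mapsto w_s-\tfrac12q^2w_{pp}-qq_{pp}w,
\]
with $q$ evaluated at $(T-s,p)$. By (P4) it is an isomorphism. The analytic
implicit function theorem, including its uniqueness assertion, shows that
$\alpha\mapsto w^\alpha\in\mathcal E$ is analytic near $\alpha=1$. Hence so
is
\[
A(T-\alpha s_1)=\int_0^1\frac{dp}{(g^\alpha+w^\alpha)(s_1,p)} .
\]
The point $T-s_1\in(0,1)$ is arbitrary, so part 1 is proved.

\medskip
(vii) Let $B$ be as in part 2. Call $t\in(T,1)$ good if \eqref{inteq} holds
at $t$. The probability $\P(|x+W_s|\le y)$ lies between two positive
multiples of $y\wedge1$ when $(s,x)$ ranges over a compact subset of
$(0,1]\times\R$. So the equation at one good point implies that
$c\,(B\wedge1)$ is integrable near $1$. Therefore the function
\[
\tilde U(t,x)=\E|x+W_{1-t}|-\int_t^1c(s)\P\bigl(|x+W_{s-t}|\le B(s)\bigr)\,ds
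\]
is finite and continuous on $(T,1)\times\R$. It is even in $x$, and
$\LL\tilde U=c(t)\I(|x|\le B(t))$ in the sense of distributions. In
particular, $\tilde U$ is smooth in any open set where the right-hand side
equals $c(t)$ a.e. With $\tilde U(1,x)=|x|$, the strong Markov property
gives, for stopping times $\rho\le1-t$,
\begin{equation}
\tilde U(t,x)=\E\Bigl(\tilde U(t+\rho,X_\rho)
-\int_0^\rho c(t+s)\I(|X_s|\le B(t+s))\,ds\Bigr).
\label{markov}
\end{equation}

Put $\tilde u(t,x)=\tilde U(t,x)-x$ for $x\ge0$, so that
$\tilde u(t,B(t))=0$ for good $t$. The main point is to show that
\begin{equation}
\tilde u(t,y)\le0\quad\text{for good $t$ and }y\ge B(t).
\label{outside}
\end{equation}
For continuous $B$ one stops $X$ on the graph of $B$, as in \cite{P05}. This
is not possible for a Borel function. Instead we prove that the positive part
$\tilde u^+$ is non-increasing in space:
\begin{equation}
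\tilde u(t,y)\le n(t,y):=\min_{0\le x\le y}\tilde u^+(t,x).
\label{mono}
\end{equation}
Clearly \eqref{mono} implies \eqref{outside}.

Suppose that \eqref{mono} fails. Then for some $t_1>T$ and $\epsilon>0$ the
function
\[
\Theta(t,y)=\tilde u(t,y)-n(t,y)-\epsilon(1-t)
\]
has a positive supremum over $[t_1,1)\times[0,\infty)$. We have
$\Theta(t,0)\le0$ and $\Theta(t,y)\le\E|y+W_{1-t}|-y$. The last bound tends
to zero uniformly as $t\to1$ or $y\to\infty$. So the supremum is attained at
a point $(\bar t,\bar y)$ with $\bar t<1$ and $\bar y>0$.

By continuity, $\tilde u>n\ge0$ in a small square
$K=\{|t-\bar t|\le\delta,\ |y-\bar y|\le\delta\}$. This has two consequences.
First, in $K$ the running minimum $n(t,y)$ does not depend on $y$; denote it
by $n(t)$. Second, $B(t)\notin[\bar y-\delta,\bar y+\delta]$ for good $t$
with $|t-\bar t|\le\delta$. Hence $\LL\tilde u=g(t):=c(t)\I(B(t)>\bar y)$ in
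$K$, and the function
\[
\Psi(t,y)=\tilde u(t,y)-\int_{\bar t}^tg(s)\,ds
\]
is smooth and caloric inside $K$.

Let $N(t)=n(t)-\int_{\bar t}^tg(s)\,ds$. We claim that
\begin{equation}
N(t)\le N(\bar t),\qquad \bar t\le t\le\bar t+\delta.
\label{N}
\end{equation}
Consider an open subinterval on which $n>0$. There $\tilde u(t,\cdot)$ has no
zero in $[0,\bar y]$, so $B(t)>\bar y$ and $g(t)=c(t)$ for good $t$. Thus
$\tilde U$ is smooth and $\LL\tilde U=c$ for these times and $|x|<\bar y$.
The minimum of $\tilde u(t,\cdot)$ over $[0,\bar y]$ is attained at an
interior point $x$, since $\tilde u_x(t,0+)=-1$ and $\tilde u(t,\bar y)>n(t)$.
At that point $\tilde u_{xx}\ge0$. So the upper right Dini derivative of $n$
at $t$ is at most $\tilde u_t(t,x)\le c(t)$. It follows that the continuous
function $N$ is non-increasing on the subinterval. On the other hand, at
every zero $t\ge\bar t$ of $n$ we have $N(t)\le0\le N(\bar t)$. Going back
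from a given $t$ to the last zero of $n$ in $[\bar t,t]$, or to $\bar t$ if
there is none, we obtain \eqref{N}.

For $(t,y)\in K$ with $t\ge\bar t$ we now have
\[
\Psi(t,y)=\Theta(t,y)+N(t)+\epsilon(1-t)
\le\Psi(\bar t,\bar y)-\epsilon(t-\bar t).
\]
Hence $\Psi_t\le-\epsilon$ and $\Psi_{yy}\le0$ at $(\bar t,\bar y)$. This is
impossible for a caloric function, so \eqref{mono} and \eqref{outside} hold.

The rest adapts Peskir's comparison scheme \cite{P05}. First,
$\tilde U\le U$. This is clear if $\tilde U(t,x)\le|x|$. Otherwise let
$\rho\le1-t$ be the first time $s$ when $\tilde U(t+s,X_s)\le|X_s|$. By
\eqref{outside}, the indicator in \eqref{markov} equals $1$ for almost all
$s<\rho$. Therefore
\[
\tilde U(t,x)\le\E\Bigl(|X_\rho|-\int_0^\rho c(t+s)\,ds\Bigr).
\]
Since $c$ is not integrable at $1$, this forces $\rho<1-t$ a.s. So the
right-hand side is at most $U(t,x)$.

Next let $t$ be good with $B(t)>A(t)$. Take $x=B(t)$ and
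$\rho=\inf\{s:X_s\le A(t+s)\}\wedge(1-t)$. Then $\tilde U(t,x)=x=\E X_\rho$
and $\tilde U(t+\rho,X_\rho)\le U(t+\rho,X_\rho)=X_\rho$. So the integral in
\eqref{markov} has zero expectation. For each $s\in(0,1-t)$ with
$B(t+s)>A(t+s)$, the event $\{\rho>s,\ |X_s|\le B(t+s)\}$ has positive
probability. Hence $B\le A$ a.e.\ on $(t,1)$. If the set $\{B>A\}$ had
positive measure, it would contain a good point with a part of positive
measure to its right, which we have just excluded. Thus $B\le A$ a.e.\ on
$(T,1)$.

Finally, by \eqref{repr}, for every $t\in(T,1)$,
\[
0\ge\tilde U(t,0)-U(t,0)=\int_t^1c(s)\P\bigl(B(s)<|W_{s-t}|\le A(s)\bigr)\,ds .
\]
So $B=A$ a.e., and the theorem is proved. \qed

\medskip
\textit{Proof of the corollary.} The first statement follows from part 1 and
Section~\ref{reduction}. For the asymptotics, write $z^-=\max(-z,0)$. Since
$|z|=z+2z^-$, a number $x\ge0$ satisfies $x\ge A(0)$ if and only if
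\begin{equation}
2\E(x+W_\rho)^-\le\E f(\rho)\quad\text{for all stopping times }\rho<1.
\label{thr}
\end{equation}
We use the Burkholder--Davis--Gundy inequality
$\E\max_{s\le\rho}|W_s|^{2\gamma}\le C\E\rho^\gamma$, where $C$ depends only
on $\gamma$. Note that $M$ is a constant multiple of $\sigma^{-\nu-2}$.

Put $\epsilon=M^{-1/\nu}$ and $x=\epsilon y$. By Brownian scaling,
\eqref{thr} is equivalent to
\[
2\E(y+W_\rho)^-\le\E\Bigl(\frac\rho{1-\epsilon^2\rho}\Bigr)^\gamma
\quad\text{for all }\rho<\epsilon^{-2}.
\]
This condition becomes stronger as $\epsilon$ decreases, so $A(0)/\epsilon$
does not decrease as $\sigma\downarrow0$. Since
$(y+w)^-\le|w|^{2\gamma}/y^\nu$, the condition holds whenever $y^\nu\ge2C$.
Hence $A(0)/\epsilon$ has a finite positive limit. It remains to note that
$\sigma\epsilon$ is a constant multiple of $\sigma^{2+2/\nu}=\sigma^{2/H}$.

Now let $\sigma\to\infty$, so that $M\to0$. For $x>1$, conditioning at the
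first time when $W=-1$ gives
\[
\E(x+W_\rho)^-\le\P\Bigl(\max_{s\le\rho}|W_s|\ge1\Bigr)\E(x-1+W_1)^-
\le Ce^{-(x-1)^2/2}\E\rho^\gamma .
\]
As $f(\rho)\ge M\rho^\gamma$, we get $A(0)\le1+\sqrt{2\ln(2C/M)}$ for small
$M$. For a lower bound take in \eqref{thr} $x=A(0)$ and a constant
$\rho=s\in(0,1)$. We have $f(s)=O(M)$, and $\ln\E(x+W_s)^-\sim-x^2/(2s)$ as
$x\to\infty$. Hence $A(0)\to\infty$ and $A(0)^2\ge(2s+o(1))\ln(1/M)$. Letting
$s\uparrow1$, we obtain $A(0)^2\sim2\ln(1/M)\sim2(\nu+2)\ln\sigma$, where
$2(\nu+2)=(4-2H)/(1-H)$. \qed

\section*{Appendix}

(a) Standard facts about parabolic equations. In (P1)--(P3) time runs
backwards. Thus the parabolic boundary of $\Pi=[t_1,t_2]\times[p_1,p_2]$
consists of the side $t=t_2$ and the lateral sides $p=p_1$, $p=p_2$.

\smallskip
(P1) \textit{Let $q_1,q_2$ be positive and smooth in $\Pi$, with
$\NN q_1\ge0\ge\NN q_2$. If $q_1\le q_2$ on the parabolic boundary, then
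$q_1\le q_2$ in $\Pi$. Suppose in addition that $q_1=q_2$ at a point
$(\bar t,\bar p)$ with $\bar t<t_2$, and that either $p_1<\bar p<p_2$ or
$\partial_pq_1=\partial_pq_2$ at this point. Then $q_1=q_2$ for all
$t\ge\bar t$.}

Indeed, $w=q_2-q_1$ satisfies the linear inequality
\[
w_t+\tfrac12q_2^2\,w_{pp}+\tfrac12(q_1+q_2)(\partial_{pp}q_1)\,w\le0
\]
with bounded coefficients. The weak and strong maximum principles and Hopf's
lemma apply to it; see Chapter~3 in \cite{PW}.

\smallskip
(P2) \textit{Let $g$ be positive and smooth on $(0,\infty)$ and constant on
$[1,\infty)$. Then $\NN q=0$ has a positive smooth solution on
$(0,\infty)\times[-1,1]$ with $q(t,\pm1)=g(t)$ and $q=g(1)$ for $t\ge1$.}

For $w=1/q$ the equation takes the divergence form
$w_t+\frac12(w^{-2}w_p)_p=0$. On $[\epsilon,2]\times[-1,1]$ the maximum
principle confines $w$ to the range of $1/g$. So the coefficient may be
modified outside this range to make the equation uniformly parabolic. The
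compatibility conditions at $t=2$ hold to all orders, and the existence
theory in Chapter~V of \cite{LSU} applies.

\smallskip
(P3) \textit{Let a family of smooth solutions of $\NN q=0$ lie between two
positive constants in $\Pi$. Then their derivatives of each order are
uniformly bounded in $[t_1,t_2-\delta]\times[p_1+\delta,p_2-\delta]$, with
bounds independent of $t_1$. The bounds extend up to a lateral side if the
boundary values on it have uniformly bounded derivatives of each order.}

This follows from the local H\"older estimate for uniformly parabolic
equations with bounded coefficients, applied to $w=1/q$, and repeated use of
the local Schauder estimates for $q$; see Chapters~III and~IV in \cite{LSU}.

\smallskip
(P4) \textit{Let $\Pi=[0,s_1]\times[-1,1]$. Let $\mathcal E$ be the space of
functions $w(s,p)$ with $w,w_s,w_p,w_{pp}\in L^2(\Pi)$ which vanish for $s=0$
and for $p=\pm1$. Then $\mathcal E$ embeds continuously in $C(\Pi)$. For
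smooth $a>0$ and $b$, the map $w\mapsto w_s-aw_{pp}-bw$ is an isomorphism of
$\mathcal E$ onto $L^2(\Pi)$.}

The embedding holds because $\mathcal E\subset C([0,s_1];H_0^1(-1,1))$. For
the isomorphism see Chapter~IV, \S\,9 in \cite{LSU}.

\medskip
(b) The zero $k$. The function $h(y)=e^{y^2/4}D_\nu(y)$ satisfies
\[
h''-yh'+\nu h=0,\qquad h(y)\sim y^\nu,\quad h'(y)\sim\nu y^{\nu-1}
\quad(y\to+\infty);
\]
see Chapter~12 in \cite{NIST}. Integrating the equation, we get
\begin{equation}
e^{-y^2/2}h'(y)=\nu\int_y^\infty e^{-z^2/2}h(z)\,dz.
\label{hprime}
\end{equation}
If $h$ were positive on $\R$, then \eqref{hprime} would give
$h'(y)\ge h'(0)e^{y^2/2}>0$ for $y\le0$, and $h$ would tend to $-\infty$ as
$y\to-\infty$. So $h$ has a largest zero $k$. By \eqref{hprime}, $h'>0$ on
$[k,\infty)$.

Multiply the equation by $(y-k)e^{-y^2/2}$ and integrate by parts over
$(k,\infty)$. This gives
\[
k\int_k^\infty h(y)e^{-y^2/2}dy=(\nu-1)\int_k^\infty(y-k)h(y)e^{-y^2/2}dy .
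\]
Hence $k$ has the sign of $\nu-1$, which is the sign of $H-\frac12$.

The ratio $\psi=h'/h$ is positive on $(k,\infty)$, with $\psi(k+)=\infty$ and
$\psi(\infty)=0$. It solves $\psi'=y\psi-\nu-\psi^2$, so $\psi''=\psi>0$ at
every critical point. After such a point $\psi$ would increase forever, which
is impossible. Thus $\psi$ is strictly decreasing.

\medskip
(c) The self-similar solutions. Normalize $h$ by a positive factor so that
$h'(k)=1$. For $t>0$ and $v\ge0$ define $G_\lambda$ through a parameter
$y\ge k$:
\[
v=\lambda t^{\nu/2}h(y),\qquad G_\lambda(t,v)=\lambda t^{(\nu-1)/2}h'(y).
\]
The function $w(t,x)=\lambda t^{\nu/2}h(x/\sqrt t)$ is caloric, and
$w_x=G_\lambda(t,w)$ for $x\ge k\sqrt t$. Applying $\LL$ to this identity, we
get $\partial_tG_\lambda+\frac12G_\lambda^2\,\partial_{vv}G_\lambda=0$.
Further, $(\nu-1)/2=\gamma-1$ and
$\partial_vG_\lambda=h''(y)/(\sqrt t\,h'(y))$, which equals $k/\sqrt t$ at
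$y=k$. This proves (G1). Property (G2) holds because the rescaling does not
change $y$.

For $t,v>0$ we can write
\begin{equation}
G_\lambda(t,v)=\frac{v\,\psi(y)}{\sqrt t}
=\lambda^{1/\nu}v^{1-1/\nu}\,\frac{h'(y)}{h(y)^{1-1/\nu}} .
\label{Gforms}
\end{equation}
If $t\to0$ while $\lambda$ and $v$ tend to positive limits, then
$y\to\infty$ and the last fraction tends to $\nu$. So the definition
$G_\lambda(0,v)=\nu\lambda^{1/\nu}v^{1-1/\nu}$ makes $G_\lambda(t,v)$
positive and jointly continuous for $\lambda>0$ and $(t,v)\in\Sigma$.

For fixed $t,v>0$, as $\lambda$ increases from $0$ to $\infty$, the parameter
$y$ decreases from $\infty$ to $k$. By \eqref{Gforms} and part (b),
$G_\lambda(t,v)$ then increases strictly from $0$ to $\infty$. For $t=0$ or
$v=0$ the same is clear from the explicit formulas. Dini's theorem, applied
to $G_\lambda$ and $1/G_\lambda$, shows that both limits are uniform on
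compact subsets of $\Sigma$. This proves (G3).

\begin{thebibliography}{99}
\small
\bibitem{An} S.~B. Angenent. Nonlinear analytic semiflows. \textit{Proc. Roy.
Soc. Edinburgh Sect. A} 115 (1990), 91--107.

\bibitem{C2} J. Breakwell, H. Chernoff. Sequential tests for the mean of a
normal distribution II (large $t$). \textit{Ann. Math. Statist.} 35 (1964),
162--173.

\bibitem{CE} S. Campbell, K.~K. Engelund. When should one stop the most
exciting game? Sequential inference for win-martingales. arXiv:2608.12291.

\bibitem{CCS} X. Chen, J. Chadam, D. Saunders. Higher-order regularity of the
free boundary in the inverse first-passage problem. arXiv:2112.10918.

\bibitem{C1} H. Chernoff. Sequential tests for the mean of a normal
distribution. \textit{Proc. Fourth Berkeley Symp. Math. Statist. Probab.},
vol.~1 (1961), 79--91.

\bibitem{C3} H. Chernoff. Sequential tests for the mean of a normal
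distribution III (small $t$). \textit{Ann. Math. Statist.} 36 (1965), 28--54.

\bibitem{D} B. Davis. On the $L^p$ norms of stochastic integrals and other
martingales. \textit{Duke Math. J.} 43 (1976), 697--704.

\bibitem{DL} T. De Angelis, D. Lamberton. A probabilistic approach to
continuous differentiability of optimal stopping boundaries.
arXiv:2405.16636.

\bibitem{DS} T. De Angelis, G. Stabile. On Lipschitz continuous optimal
stopping boundaries. \textit{SIAM J. Control Optim.} 57 (2019), 402--436.

\bibitem{EJ} E. Ekstr\"om, S. Janson. The inverse first-passage problem and
optimal stopping. \textit{Ann. Appl. Probab.} 26 (2016), 3154--3177.

\bibitem{Fr} A. Friedman. Analyticity of the free boundary for the Stefan
problem. \textit{Arch. Rational Mech. Anal.} 61 (1976), 97--125.

\bibitem{HJ} G. Ha, J. Jeon. Finite-horizon optimal consumption and
investment with costly income adjustment. arXiv:2611.03076.

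\bibitem{KM} S. Karlin, J. McGregor. Coincidence probabilities.
\textit{Pacific J. Math.} 9 (1959), 1141--1164.

\bibitem{KN} D. Kinderlehrer, L. Nirenberg. Regularity in free boundary
problems. \textit{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 4 (1977),
373--391.

\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov, N.~N. Ural'tseva.
\textit{Linear and Quasi-linear Equations of Parabolic Type}. Amer. Math.
Soc., 1968.

\bibitem{M20} A.~A. Muravlev. Asymptotics of the boundaries in one non-linear
optimal stopping problem. \textit{Russian Math. Surveys} 75 (2020), 380--382.

\bibitem{MZ} A. Muravlev, M. Zhitlukhin. A Bayesian sequential test for the
drift of a fractional Brownian motion. \textit{Adv. Appl. Probab.} 52 (2020),
1308--1324. We refer to the version arXiv:1804.02757.

\bibitem{N} A.~A. Novikov. On stopping times for a Wiener process.
\textit{Theory Probab. Appl.} 16 (1971), 449--456.

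\bibitem{NIST} F.~W.~J. Olver et al. (eds.). \textit{NIST Handbook of
Mathematical Functions}. Cambridge Univ. Press, 2010.

\bibitem{P05} G. Peskir. On the American option problem. \textit{Math.
Finance} 15 (2005), 169--181.

\bibitem{PW} M.~H. Protter, H.~F. Weinberger. \textit{Maximum Principles in
Differential Equations}. Springer, 1984.

\bibitem{ZM} M.~V. Zhitlukhin, A.~A. Muravlev. On Chernoff's hypotheses
testing problem for the drift of a Brownian motion. \textit{Theory Probab.
Appl.} 57 (2013), 708--717.
\end{thebibliography}

\end{document}
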